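\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ul}{\underline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Self-sustained detonations with yielding walls]
{Steady self-sustained detonations with a sonic locus in slabs and cylinders with yielding walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct steady self-sustained curved detonation waves of the combustion Euler equations in a planar slab and in a circular cylinder whose walls yield to the products. Such a wave consists of a leading shock, a subsonic reaction zone, and a sonic locus behind which the flow is supersonic. It solves a free boundary problem of mixed type in which the shock, the wall and the wave speed are unknown and nothing is prescribed downstream. For every adiabatic exponent, every heat release and every positive analytic reaction rate, we prove that a solution exists when the confinement is strong and the width avoids a locally finite set. This set is empty if the rate is not too sensitive to temperature. The speed lies below the Chapman--Jouguet speed by $\alpha_1\kappa\log(1/\kappa)+\alpha_2\kappa+o(\kappa)$, where $\kappa$ is proportional to the wall slope divided by the width. This is the diameter effect. We also show that the quasi-one-dimensional model gives the speed to second order in the wall slope, up to a logarithm, and that in thin charges its regular branches persist, together with their turning points, whatever the velocity deficit. The proof continues the distance from the shock into the complex plane, where the equations are elliptic along a contour around the sonic locus.
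\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study detonation waves that travel at a constant speed along a charge of finite width. The products push the wall outwards, the leading shock bends, and the wave runs more slowly than the planar Chapman--Jouguet (CJ) wave. This is the \emph{diameter effect}. It is a basic measurement on explosives, and it also occurs in the gas layer of a rotating detonation engine (see \cite{BS,WMKH}). The wave is \emph{self-sustained}. In its own frame the flow is subsonic behind the shock, the heat release drives it through a sonic locus, and the speed is selected by the requirement that this passage be smooth.

The related mathematical results can be arranged by the type of the flow. For steady supersonic combustion flows, entropy solutions past walls were constructed by Chen--Xiao--Zhang \cite{CXZ}, Chen--Kuang--Zhang \cite{CKZ} and Xiang--Zhang--Zhao \cite{XZZ}. Gao--Huang--Kuang--Wang--Xiang \cite{GHKWX}, whose paper is our starting point, constructed flows with a contact discontinuity in a finite nozzle, near piecewise constant states without reactant, and justified the quasi-one-dimensional model with a quadratic error. For combustion flows that become subsonic across a shock and stay subsonic, see Fang--Sun--Zhao \cite{FSZ} and Zhang--Zhou \cite{ZZ}. Curved unsteady detonation fronts were obtained for a short time in \cite{CJLW}. The smooth passage from subsonic to supersonic flow has been treated, without reaction, by Kuz'min \cite{Ku}, Wang--Xin \cite{WaX}, Weng--Xin \cite{WeX} and Bae--Duan--Xie \cite{BDX}, among others.

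A self-sustained detonation contains all three types of flow, coupled through an unknown speed. Its theory goes back to Eyring et al.\ \cite{Ey}, Wood--Kirkwood \cite{WK}, Fay \cite{Fay} and Dabora--Nicholls--Morrison \cite{DNM}. Systematic expansions were made by Bdzil \cite{Bd}, Stewart--Bdzil \cite{SB} and Klein--Stewart \cite{KS}; the logarithm in the velocity deficit of a first-order reaction is known from the last two works. Thin, strongly confined charges were analysed by Short--Voelkel--Chiquete \cite{SVC}. These works rest on reduced models, formal asymptotics or computation. To our knowledge, the existence of such a wave in a charge of finite width has not been proved for the Euler equations themselves. We prove it here for strong confinement.

\subsection{Mathematical problems and main results}
Let $\iota=0$ for a planar flow symmetric about $y=0$, and $\iota=1$ for an axisymmetric flow with radial variable $y$. In $y>0$ the steady combustion Euler equations are
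\begin{equation}\label{eq:1.1}
\begin{cases}
\partial_x(y^\iota\rho u)+\partial_y(y^\iota\rho v)=0,\\
\partial_x\big(y^\iota(\rho u^2+p)\big)+\partial_y(y^\iota\rho uv)=0,\\
\partial_x(y^\iota\rho uv)+\partial_y\big(y^\iota(\rho v^2+p)\big)=\iota p,\\
\partial_x(y^\iota\rho uB)+\partial_y(y^\iota\rho vB)=0,\\
\partial_x(y^\iota\rho uY)+\partial_y(y^\iota\rho vY)=-y^\iota\rho\,\phi(T)Y.
\end{cases}
\end{equation}
Here $(u,v)$, $\rho$, $p$, $T$ and $Y$ are the velocity, density, pressure, temperature and mass fraction of reactant, and
\[
p=\rho T,\qquad c^2=\gamma T,\qquad B=\frac{u^2+v^2}{2}+\frac{c^2}{\gamma-1}+qY,\qquad \gamma>1,\quad q>0.
\]
The rate $\phi$ is real analytic and positive on $(0,\infty)$, as is the Arrhenius rate. As usual, the reaction is switched on by the shock.

In the frame of a wave of speed $D$, the fresh gas fills $0\le y<W$ ahead of the shock $x=\xi(y)$ and has the state
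\begin{equation}\label{eq:1.2}
(u,v,p,\rho,Y)=(D,0,p_0,\rho_0,1),
\end{equation}
with sound speed $c_0$. We put $m=\rho_0D$ and $B_D=D^2/2+c_0^2/(\gamma-1)+q$. Behind the shock the wall $y=g(x)$ is a streamline that obeys a pressure--deflection law:
\begin{equation}\label{eq:1.3}
g(\xi(W))=W,\qquad g'=v/u=\theta H(p,D,\theta)\quad\text{on } y=g(x).
\end{equation}
A small $\theta>0$ means a strong confinement. We write $H(p)$ for short, and set
\begin{equation}\label{eq:1.4}
\kappa=(1+\iota)\theta/W .
\end{equation}

\smallskip
\noindent\textbf{Problem 1.1.} Given $W$ and $\theta$, find a speed $D$, a shock $\xi\in C^1[0,W]$ with $\xi(0)=\xi'(0)=0$, a wall $g$, and a flow up to an exit section $x=X$, such that:

(i) the state behind the shock is joined to \eqref{eq:1.2} by the Rankine--Hugoniot conditions, and has $p>p_0$;

(ii) behind the shock the flow is continuous up to the boundary, solves \eqref{eq:1.1} in distributions and is real analytic along every streamline, and $p$ is $C^1$ off the shock;

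(iii) $v=0$ on $y=0$, and \eqref{eq:1.3} holds;

(iv) a continuous curve, the sonic locus, meets every streamline once. The flow is subsonic between the shock and this curve and supersonic behind it, and $u>c$ at the exit.
\smallskip

For $\theta=0$ the \emph{background solution} is the planar CJ wave. Put
\begin{equation}\label{eq:1.5}
\beta=\frac{2(\gamma-1)}{\gamma+1},\qquad j_0(D)=\frac{\gamma D+c_0^2/D}{\gamma+1},\qquad
F(D)=\Big(\frac{D-c_0^2/D}{\gamma+1}\Big)^2-\beta q .
\end{equation}
The CJ speed is the root $\ul D>c_0$ of $F$. With $c_\infty=j_0(\ul D)$, the profile at distance $z$ behind the shock is given by
\begin{equation}\label{eq:1.6}
\begin{gathered}
\ul d=(\beta q\ul Y)^{1/2},\qquad \ul u=c_\infty-\ul d,\qquad \ul p=p_0+\rho_0\ul D(\ul D-\ul u),\qquad \ul T=\ul p\,\ul u/(\rho_0\ul D),\\
\ul Y'=-\phi(\ul T)\ul Y/\ul u,\qquad \ul Y(0)=1 .
\end{gathered}
\end{equation}
The pressure decreases to a limit $p_\infty>p_0$, and the flow becomes sonic only at $z=\infty$. Let $T_\infty$ be the final temperature and $\mu=\phi(T_\infty)/c_\infty$. Our first result solves Problem 1.1 near this wave.

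\begin{theorem}\label{thm:1.1}
There is a set $\mathcal R\subset(0,\infty)$, depending only on the gas and on $\iota$ and having finitely many points in each bounded interval, with the following property. Let $H$ be real analytic near, and positive on, $[p_\infty,\ul p(0)]\times\{\ul D\}\times\{0\}$. Let $L>0$, and let $\mathcal W\subset[0,\infty)\setminus\mathcal R$ be compact. Then there are $\kappa_0,C>0$ such that, for $0<W\in\mathcal W$ and $0<\kappa\le\kappa_0$, Problem 1.1 has a solution with these properties.

{\rm(1)} The speed satisfies
\begin{equation}\label{eq:1.7}
\Big|\ul D-D-\kappa\Big(\alpha_1\log\frac1\kappa+\alpha_2\Big)\Big|\le C\kappa^{3/2}\log\frac1\kappa,
\qquad
\alpha_1=\frac{(\gamma+1)c_\infty^2\ul D^3H(p_\infty,\ul D,0)}{\mu(\ul D^4-c_0^4)} .
\end{equation}
The constant $\alpha_2$, given in \eqref{eq:5.7}, depends only on the gas and on $H$.

{\rm(2)} The shock is curved: $|\xi'|\le C\theta$ and $\xi'(W)\ge\theta/C$.

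{\rm(3)} There is $z_*=\mu^{-1}\log(1/\kappa)+O(1)$ such that the sonic locus lies in $|x-z_*|\le C\kappa^{1/2}\log(1/\kappa)$, and $X=z_*+L$.

Moreover, $\mathcal R$ is empty if
\begin{equation}\label{eq:1.8}
(\gamma-1)q\,\ul Y\,\phi'(\ul T)\le\gamma\,\phi(\ul T)\qquad\text{on }[0,\infty).
\end{equation}
In particular, $\mathcal R$ is empty for a constant rate, for all $\gamma$ and $q$.
\end{theorem}

By \eqref{eq:1.4} and \eqref{eq:1.7}, a cylinder of radius $2W$ and a slab of half-width $W$ have the same speed up to the stated error. This is the classical geometric scaling of the two configurations.

\begin{remark}
The law $H=1$ describes a wall that flares at the foot of the shock, and $H=p-p_0$ is Ackeret's law. For $\iota=0$ the wall can also be an exact contact discontinuity. Let the exterior be an inert Chaplygin gas, $p=p_0+\theta^{-2}(1/\rho_I-1/\rho)$, with upstream sound speed $c_I<\ul D$ and impedance $\rho_Ic_I=1/\theta$. Put $\mathbf n=(c_I,-\sqrt{D^2-c_I^2})/D$. Take any pressure that is a function of $\mathbf n\cdot(x,y)$, with the velocity $(D,0)-\theta(p-p_0)\mathbf n$. Then $\rho u_{\mathbf n}=1/\theta$, and $p+u_{\mathbf n}/\theta$ and the tangential velocity are constant, so the Euler equations hold, across jumps as well. This flow satisfies \eqref{eq:1.3} with
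\[
H=\frac{(p-p_0)\sqrt{D^2-c_I^2}}{D^2-\theta c_I(p-p_0)} .
\]
With this $H$, Theorem \ref{thm:1.1} gives an exact solution in both media.
\end{remark}

The speed is usually computed from a quasi-one-dimensional model (cf.\ \cite{Fay,DNM,SVC}). Its unknowns are $D$, the velocity $U(z)$, the relative area $A(z)$, and $\Lambda(z)=-\log Y$:
\begin{equation}\label{eq:1.9}
\begin{gathered}
A=1+\kappa\int_0^zA^{\iota/2}H(P),\qquad
mU+PA=mD+p_0+\kappa\int_0^zA^{\iota/2}PH(P),\qquad
\Lambda=\int_0^z\frac{\phi(\Theta)}{U},\\
\text{where}\qquad \Theta=\frac{\gamma-1}{\gamma}\Big(B_D-qe^{-\Lambda}-\frac{U^2}2\Big),\qquad P=\frac{m\Theta}{UA}.
\end{gathered}
\end{equation}
A \emph{quasi-one-dimensional detonation} is a real analytic solution with $D>c_0$ and $\kappa,U,A,\Theta>0$ such that $\gamma\Theta-U^2$ is positive at $z=0$ and has exactly one zero, which is simple. This zero is the sonic point.

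\smallskip
\noindent\textbf{Problem 1.2.} How accurately does \eqref{eq:1.9} give the speed, and do its detonations correspond to solutions of \eqref{eq:1.1} when the velocity deficit is not small?
\smallskip

The next theorem carries the quadratic estimate of \cite{GHKWX} over to the speed of a transonic wave.

\begin{theorem}\label{thm:1.2}
In the setting of Theorem \ref{thm:1.1}, there is a quasi-one-dimensional detonation $(U^\circ,A^\circ,\Lambda^\circ,D^\circ)$ with the same $\kappa$ such that
\begin{equation}\label{eq:1.10}
|D-D^\circ|\le C\theta^2\log\frac1\kappa,\qquad
\big|(u,p,Y)-(U^\circ,P^\circ,e^{-\Lambda^\circ})(z)\big|\le C\theta W\log\frac1\kappa
\end{equation}
on every streamline, where $z$ is the axial distance travelled from the shock.
\end{theorem}

Now let $H$ be independent of $\theta$, and linearize \eqref{eq:1.9} in $(U,A,\Lambda,D,\kappa)$ at a quasi-one-dimensional detonation. We call the detonation \emph{regular} if the solutions of the linearized equations that are analytic from $z=0$ through the sonic point form a one-dimensional space. This is a transversality condition on an ordinary differential equation, and it allows turning points.

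\begin{theorem}\label{thm:1.3}
Let $H$ be independent of $\theta$ and real analytic near the values of $(P,D)$ taken by a regular quasi-one-dimensional detonation. This detonation is the point $t=0$ of an analytic curve of such detonations, with parameters $(D^\circ(t),\kappa^\circ(t))$. There are $t_0,W_0,C>0$ and, for $0<W\le W_0$, analytic functions $D(t,W)$, $\kappa(t,W)$ of $t\in[-t_0,t_0]$ such that Problem 1.1 with $\theta=W\kappa(t,W)/(1+\iota)$ has a solution of speed $D(t,W)$, and
\begin{equation}\label{eq:1.11}
\|(D,\kappa)(\cdot,W)-(D^\circ,\kappa^\circ)\|_{C^2[-t_0,t_0]}\le CW^2 .
\end{equation}
If $\kappa^\circ$ has a nondegenerate maximum at $t=0$, then $\kappa(\cdot,W)$ has a nondegenerate maximum $\kappa^\circ(0)+O(W^2)$, and each slightly smaller $\kappa$ carries two detonations with different speeds.
\end{theorem}

\begin{remark}
A maximum of $\kappa^\circ$ is the usual explanation of the critical diameter (cf.\ \cite{KKS,SVC}). Theorem \ref{thm:1.3} transfers it from the model to the Euler equations; we do not prove that the model has one. Our solutions end at a finite supersonic section. Uniqueness is obtained only in the class \eqref{eq:5.1}, and dynamical stability is not addressed. Since $\kappa_0$ is not claimed to be uniform as $W\to\infty$, the wide-charge limit of \cite{Bd,SB} remains open, as does weak confinement.
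\end{remark}

\subsection{Main difficulties and outline of the proof}
There are two main difficulties. The first is that the system changes type at an unknown curve. The energy methods of \cite{Ku,WeX,BDX} need several derivatives, whereas the corner between the shock and the wall allows few, and the entropy carries this lack of smoothness along the wall into the transonic zone. The second is that the background is a singular limit: as $\kappa\to0$ the sonic locus recedes to infinity, and the acceleration across it tends to zero.

Our remedy is to seek solutions that are holomorphic in the distance $z$ from the shock, in a thin complex neighbourhood $\Omega$ of the flow interval. Near a sonic point at $z=0$ the linearized equations behave like $-(zp)_{zz}+p_{yy}=0$. Along a curve $z(\tau)$ this equation is elliptic as long as $z_\tau^2/(-z)\notin(-\infty,0]$. The boundary of $\Omega$ can be drawn around the sonic point so that this holds everywhere. Elliptic estimates on $\partial\Omega$ and the maximum principle then control the real flow, with no loss of derivatives and with little smoothness across the streamlines. The proof has four steps.

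\emph{Step 1.} We flatten the shock and the wall, and split the flow into its cross-sectional mean and a fluctuation.

\emph{Step 2.} The mean solves \eqref{eq:1.9} with a forcing. We solve this system in weighted norms that are uniform as $\kappa\to0$. Holomorphy at the sonic point determines $D$.

\emph{Step 3.} We solve the linearized problem for the fluctuation on $\partial\Omega$. The only obstruction is a steady transverse mode of the CJ wave, and this defines $\mathcal R$.

\emph{Step 4.} A fixed point theorem for holomorphic maps gives the solution, and Rouch\'e's theorem locates the sonic locus.

The use of Lagrangian coordinates with the flow slope and the pressure as unknowns, and the comparison of averages with the quasi-one-dimensional model, follow \cite{GHKWX}. Complex continuation was used in the design of transonic aerofoils \cite{BGK}, and gaining ellipticity by deforming a contour is the idea of complex scaling \cite{AC}. For linear Keldysh operators with analytic coefficients, analyticity of smooth solutions was proved by Galkowski--Zworski \cite{GZ}. We do not use the results of these works.

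\subsection{Organization of the paper}
Section 2 reformulates the problem and introduces the function spaces. Section 3 treats the mean flow, and Section 4 the linearized problem. Theorems \ref{thm:1.1} and \ref{thm:1.2} are proved in Section 5, and Theorem \ref{thm:1.3} in Section 6. The appendix contains two lemmas on the approximate profile and the contour.

\section{Mathematical Formulation in Lagrangian Coordinates}

\subsection{Lagrangian coordinate transformation and Problem 2.1}
Label a streamline by $\eta\in[0,1]$, where $y=W\eta$ ahead of the shock. Put
\[
z=x-\xi(W\eta),\quad \sigma(\eta)=\xi'(W\eta),\quad \omega=v/u,\quad s=\log(p/\rho^\gamma),\quad \lambda=-\log Y .
\]
Since $B\equiv B_D$, the quantities $\rho,T,u$ are analytic functions of $(p,s,Y,\omega^2,D)$. We write
\[
\av\psi=(1+\iota)\int_0^1\psi\,\eta^\iota d\eta,\qquad \Pi\psi=\psi-\av\psi,\qquad \dv\psi=\psi_\eta+\iota\psi/\eta .
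\]
The relative area $a$ of a stream tube and the geometric factor $r$ are defined by
\begin{equation}\label{eq:2.1}
a=\frac m{\rho u}+\sigma r\omega,\qquad r=1\ \ (\iota=0),\qquad r^2=2\int_0^1a(z,t\eta)\,t\,dt\ \ (\iota=1).
\end{equation}
With $f=\phi(T)/u$ and $h=(\gamma-1)qYf/T$, the equations become
\begin{equation}\label{eq:2.2}
E_1:=a_z-\frac{\dv(r\omega)}W=0,\qquad E_2:=mv_z+r\Big(\frac{p_\eta}W-\sigma p_z\Big)=0,\qquad s_z=h,\qquad \lambda_z=f .
\end{equation}
The oblique shock relations on $z=0$ are $a=r=1$, $\lambda=0$, and
\begin{equation}\label{eq:2.3}
p-p_0=\frac{2\rho_0}{\gamma+1}\Big(\frac{D^2}{1+\sigma^2}-c_0^2\Big),\qquad u=D-\frac{p-p_0}m,\qquad v=\sigma\,\frac{p-p_0}m .
\end{equation}
For small $\sigma$ they can be written as
\begin{equation}\label{eq:2.4}
\sigma=\Sigma(\omega,D),\qquad p=\mathcal P(\omega,D),\qquad s=\mathcal S(\omega,D),\qquad \lambda=0\qquad\text{on } z=0 .
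\end{equation}
These functions are analytic, $\Sigma$ is odd in $\omega$, and $\mathcal P,\mathcal S$ are even. Also $\Sigma_\omega(0,D)=mu/(p-p_0)>0$, evaluated behind the normal shock. The remaining boundary conditions are
\begin{equation}\label{eq:2.5}
\omega=0\quad\text{on }\eta=0,\qquad\qquad \omega=\theta H(p)\quad\text{on }\eta=1 .
\end{equation}

\smallskip
\noindent\textbf{Problem 2.1.} Find $D$ and $(p,\omega,s,\lambda)$, continuous on $[0,X']\times[0,1]$ and analytic in $z>0$ with values in $C[0,1]$, that satisfy \eqref{eq:2.2}, \eqref{eq:2.4} and \eqref{eq:2.5} with $u,\rho,a>0$.

\begin{lemma}\label{lem:2.1}
A solution of Problem 2.1 gives a flow satisfying {\rm(i)--(iii)} of Problem 1.1, with $\xi(W\eta)=W\int_0^\eta\sigma$, for any $X$ with $\max|\xi|<X\le X'-\max|\xi|$.
\end{lemma}
\begin{proof}
Define $y$ by $y^{1+\iota}=(1+\iota)W^{1+\iota}\int_0^\eta a\,\eta^\iota d\eta$. Then $y(0,\eta)=W\eta$ and $y_\eta=Wa/r$, and $E_1=0$ gives $y_z=\omega$. So $(z,\eta)\mapsto(x,y)$ is $C^1$, with Jacobian $Wm/(r\rho u)>0$. Extend it by $y=W\eta$ for $z<0$. For fixed $x\le X$, $y$ is then strictly increasing in $\eta$, so the map is injective. We compute
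\[
u\partial_x+v\partial_y=u\partial_z,\qquad \partial_y=\frac{r\rho u}m\Big(\frac1W\partial_\eta-\sigma\partial_z\Big),\qquad
y^\iota\rho(u\,dy-v\,dx)=mW^{1+\iota}\eta^\iota d\eta .
\]
By the last identity, $\partial_x(y^\iota\rho u\psi)+\partial_y(y^\iota\rho v\psi)=y^\iota\rho u\psi_z$ in distributions whenever $\psi$ and $\psi_z$ are continuous. By $E_2=0$, $p$ is $C^1$ for $z>0$. Taking $\psi=1,v,B,Y$ gives all of \eqref{eq:1.1} except the second equation. That one follows from $uu_z+vv_z+p_z/\rho=0$, which is a consequence of $B_z=0$, $s_z=h$ and $\lambda_z=f$.
\end{proof}

For the impulse $I=mu+pa$, the relation $B_z=0$ gives the identity
\begin{equation}\label{eq:2.6}
I_z-\frac{\dv(rp\omega)}W=pE_1-\omega E_2-\frac mu\Big(\frac{T(s_z-h)}{\gamma-1}-qY(\lambda_z-f)\Big).
\end{equation}

\subsection{Reformulation of Problem 2.1}
For $R=(R_1,R_2,R_3)(z)$, let $(\mathbf M)_R$ be the system \eqref{eq:1.9} with $R_1$, $R_2$ and $\int_0^zR_3$ added to its three right-hand sides. Given a solution, let $S=\log\big(P(UA/m)^\gamma\big)$. We look for the flow in the form
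\begin{equation}\label{eq:2.7}
(p,s,\lambda)=(P,S,\Lambda)+(\tilde p,\tilde s,\tilde\lambda),\qquad \omega=\tilde\omega+\eta\theta H(p),\qquad \sigma=\Sigma(\omega|_{z=0},D),
\end{equation}
with $\av{\tilde p}=\av{\tilde s}=\av{\tilde\lambda}=0$. At the \emph{mean state}, that is, at $(P,S,\Lambda)$ with $\omega=0$, we have $(u,a,r)=(U,A,A^{\iota/2})$. The fluctuation is to satisfy
\begin{equation}\label{eq:2.8}
\begin{cases}
\Pi E_1=0,\qquad E_2=0,\qquad \tilde s_z=\Pi h,\qquad \tilde\lambda_z=\Pi f,\\
\tilde p=\Pi\mathcal P(\omega,D),\quad \tilde s=\Pi\mathcal S(\omega,D),\quad\tilde\lambda=0\ \text{ on }z=0,\qquad \tilde\omega=0\ \text{ on }\eta=0,1,
\end{cases}
\end{equation}
and the forcing is to be
\begin{equation}\label{eq:2.9}
\begin{cases}
R_1=A-\av a+\kappa\int_0^z\big(rH(p)|_{\eta=1}-A^{\iota/2}H(P)\big),\\
R_2=mU+PA-\av I+\kappa\int_0^z\big(rpH(p)|_{\eta=1}-A^{\iota/2}PH(P)\big),\\
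R_3=\av f-\phi(\Theta)/U .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:2.2}
Consider a real solution of $(\mathbf M)_R$, \eqref{eq:2.8} and \eqref{eq:2.9} with the regularity and positivity of Problem 2.1. If its values on $z=0$ are close to the state behind the normal shock of speed $D$, then it solves Problem 2.1.
\end{lemma}
\begin{proof}
By \eqref{eq:2.9}, the equations $(\mathbf M)_R$ say that $E_1$, the left side of \eqref{eq:2.6}, and $\lambda_z-f$ have mean zero, and that $\av a=1$ and $\av I=mD+p_0$ on $z=0$. Hence $E_1=0$ and $\lambda_z=f$, and \eqref{eq:2.6} gives $\av{(s_z-h)T/u}=0$. As $s_z-h$ is independent of $\eta$, it vanishes.

On $z=0$, $p-\mathcal P$ and $s-\mathcal S$ are small constants. When both vanish, $(a,I)=(1,mD+p_0)$ by \eqref{eq:2.3}. The map from these two constants to $(\av a,\av I)$ is $C^1$-close to the corresponding map for $\omega=0$. For that map,
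\begin{equation}\label{eq:2.10}
dI=p\,da-\frac{mT}{(\gamma-1)u}\,ds,\qquad a_p=\frac{m(c^2-u^2)}{\rho^2u^3c^2},
\end{equation}
and $a_p>0$ behind a normal shock. So the map is injective near the origin, and both constants vanish.
\end{proof}

\subsection{The complex domain and the function spaces}
Until Section 6 we work in the setting of Theorem \ref{thm:1.1}, with $\kappa$ small. Constants are independent of $\kappa$ and $W\in\mathcal W$. Put
\[
w(z)=e^{-\mu z/4},\qquad K(z)=\frac{2\gamma c_\infty\,\ul p\,H(\ul p,\ul D,0)}{(\gamma+1)\rho_0\ul D},\qquad K_\infty=K(\infty)=\frac{2c_\infty^2H(p_\infty,\ul D,0)}{\gamma+1}.
\]
The function $t=\ul Y^{1/2}$ solves $t'=-t\psi(t)/2$, with $\psi$ analytic and positive on $[0,1]$ and $\psi(0)=\mu$. Hence $w^2=t\exp\int_1^t(\mu/\psi-1)\,dt/t$, and the background is an analytic function of $w^2\in[0,1]$. It is therefore holomorphic in a half-strip around $[0,\infty)$, where
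\[
\ul Y=Y_\infty w^4(1+O(w^2)),\qquad K=K_\infty+O(w^2),\qquad Y_\infty>0 .
\]
Let $z_*$ be the large root of
\begin{equation}\label{eq:2.11}
-\beta q\,\ul Y'(z_*)=K_\infty\kappa,\qquad\text{so that}\qquad z_*=\frac1\mu\log\frac{\beta q\mu Y_\infty}{K_\infty\kappa}+O(\kappa^{1/2}).
\end{equation}

Let $X=z_*+L$, and fix a small $b>0$ as in the appendix. Let $\Omega$ be the convex domain bounded by the arcs $\Im z=\pm b\sin(\frac\pi2\Re z)$ for $0\le\Re z\le1$, the segments $\Im z=\pm b$ for $1\le\Re z\le X$, and the right half of the circle $|z-X|=b$. Parametrize $\Gamma=\partial\Omega$ by $\tau\in[0,\tau_1]$, starting and ending at $z=0$, with $|z_\tau|=W|w|$. Then $\tau_1\ge2$. Put $\mathcal D=Ww\,\partial_z$, so that $|\mathcal D\psi|=|\psi_\tau|$. For functions on $\Gamma\times[0,1]$ define
\[
\|\psi\|_0=\sup_{\tau_0}\Big(\int_{\tau_0}^{\tau_0+1}\av{|\psi|^4}\,d\tau\Big)^{1/4},\qquad
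\|\psi\|=\sup|\psi|+\|\mathcal D\psi\|_0,\qquad \|\psi\|_1=\|\psi\|+\|\psi_\eta\|_0 .
\]
Let $\mathcal B$, $\mathcal C$, $\mathcal A$, $\mathcal A^1$ be the closures of the polynomials in $z$ with coefficients in $C^1[0,1]$, in the norms $\|\cdot\|_0$, $\sup|\cdot|$, $\|\cdot\|$, $\|\cdot\|_1$. Let $\mathcal C_0$ and $\mathcal A_0$ be the subspaces of functions independent of $\eta$. We use the following facts.

(a) By Cauchy's formula, the elements of these spaces, and identities between them, extend holomorphically to $\Omega$. Elements of $\mathcal C\supset\mathcal A$ are continuous on $\overline\Omega\times[0,1]$ and obey the maximum principle. Functions holomorphic near $\overline\Omega$ belong to all the spaces, by Runge's theorem. If $\psi\in\mathcal A_0$ vanishes at $z_0\in\Omega$, then $\psi/(z-z_0)\in\mathcal A_0$, and the same holds for $\mathcal C_0$.

(b) $\mathcal A$ and $\mathcal A^1$ are Banach algebras, and $\mathcal A\mathcal B\subset\mathcal B$. By power series, an analytic function of the background plus a small element of either algebra lies in that algebra and depends holomorphically on the element. Taylor remainders obey the usual bounds in norm.

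(c) For a number $M>0$ we write $\psi=O(Mw^k)$ if $\|\psi/w^k\|\le CM$. This implies $\|w^{-k}\mathcal D\psi\|_0\le CM$. By \eqref{eq:2.11},
\[
w=O(1),\qquad zw=O(1),\qquad \kappa^{1/4}=O(w).
\]
If $\psi\in\mathcal C$ and $|\psi|\le|w|^2$, then $\int_0^z\psi=O(1)$ and $\int_{z_*}^z\psi=O(w^2)$. If $|\psi|\le1$, then $\int_0^z\psi=O(z_*)$.

We shall twice use the \emph{Earle--Hamilton theorem} \cite{EH}:

\emph{A holomorphic map of a bounded convex open subset of a complex Banach space into a subset at positive distance from its boundary has exactly one fixed point, and all sequences of iterates converge to it.}

Being a bounded limit of iterates, the fixed point depends holomorphically on any holomorphic parameter. Our maps commute with $\psi(z)\mapsto\overline{\psi(\bar z)}$, so by uniqueness their fixed points are real for real $z$ when the parameters are real.

\section{Quasi-One-Dimensional Flow Problem}

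Put $j=\gamma(mU+PA)/((\gamma+1)m)$ and $d=j-U$. The definitions of $\Theta$ and $P$ give
\begin{equation}\label{eq:3.1}
d^2=j^2-\beta(B_D-qe^{-\Lambda}),\qquad \gamma\Theta-U^2=(\gamma+1)Ud .
\end{equation}
Conversely, the first identity with $U=j-d$ returns the definition of $j$. Since $j_0^2-\beta B_D=F$, the system $(\mathbf M)_R$ is equivalent to
\begin{equation}\label{eq:3.2}
\begin{cases}
A=1+\kappa\int_0^zA^{\iota/2}H(P)+R_1,\\
j=j_0(D)+J,\qquad J:=\frac{\gamma}{(\gamma+1)m}\big(\kappa\int_0^zA^{\iota/2}PH(P)+R_2\big),\\
d^2=F(D)+\beta qe^{-\Lambda}+2j_0(D)J+J^2,\\
\Lambda'=\phi(\Theta)/U+R_3,\qquad\Lambda(0)=0 .
\end{cases}
\end{equation}
A smooth sonic passage is thus a double zero of $d^2$. We approximate $d^2$ by $\ul d^2$ minus its tangent line at $z_*$:
\begin{equation}\label{eq:3.3}
d_*^2=\ul d^2-\beta q\ul Y(z_*)+K_\infty\kappa(z-z_*).
\end{equation}
By Lemma \ref{lem:A.1}, $d_*$ is holomorphic near $\overline\Omega$, its only zero is a simple one at $z_*$, and on $\Gamma$
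\begin{equation}\label{eq:3.4}
d_*=O(w^2),\qquad 1/d_*=O(w^{-2}),\qquad d_*-\ul d=O(\kappa^{1/2}).
\end{equation}
For $R\in\mathcal A_0^3$ put $\varrho=\|R\|/\kappa$ and $\varepsilon=\kappa^{1/2}z_*+\varrho$. Let $\ul\lambda=-\log\ul Y$.

\begin{proposition}\label{prop:3.1}
There is $\varrho_0>0$ such that, for $\varrho<\varrho_0$, problem $(\mathbf M)_R$ has a solution in $\mathcal A_0$ that depends holomorphically on $R$ and satisfies
\begin{equation}\label{eq:3.5}
\begin{gathered}
d-d_*=O(\varepsilon w^2),\qquad \Lambda-\ul\lambda=O(\varepsilon),\qquad (A-1,\,j-c_\infty,\,D-\ul D)=O(\kappa z_*),\\
F(D)=-\beta q\ul Y(z_*)-\kappa\int_0^{z_*}K\,dz+O(\kappa\varepsilon).
\end{gathered}
\end{equation}
If the superscript $\circ$ marks the solution for $R=0$, then
\begin{equation}\label{eq:3.6}
(U,A,P,S)-(U,A,P,S)^\circ=O(\varrho w^2),\qquad \Lambda-\Lambda^\circ=O(\varrho),\qquad D-D^\circ=O(\|R\|).
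\end{equation}
\end{proposition}

\begin{proof}
Write $d=d_*+w^2\delta$ and $\Lambda=\ul\lambda+\ell$. Let $\mathcal X_\nu$ be the set of $(\delta,\ell,A,j,D)\in\mathcal A_0^4\times\mathbb C$ with
\[
\|\ell\|<\nu,\qquad\|\delta\|<C_1\nu,\qquad \|A-1\|,\ \|j-c_\infty\|,\ |D-\ul D|<C_1\kappa z_* .
\]
We assume that $C_1\ge1$, $C_1^2\nu$ is small, $\varepsilon\le\nu$ and $C_1\kappa z_*\le\kappa^{1/2}$. The constants below are then independent of $C_1$ and $\nu$. Put $\varepsilon'=C_1^2\nu^2+\varepsilon$. On $\mathcal X_\nu$,
\[
U=\ul u-w^2\delta+O(\kappa^{1/2}),\qquad P=\ul p+O(C_1\nu w^2)+O(\kappa^{1/2}).
\]
We define a map on $\mathcal X_\nu$ and mark its values by $\sharp$.

\emph{Step 1. The area, the speed and the sonic condition.} Let $A^\sharp$ and $J$ be given by \eqref{eq:3.2}. Then $A^\sharp-1$ and $J$ are $O(\kappa z_*)$, and
\begin{equation}\label{eq:3.7}
2j_0(D)J=\kappa\int_0^z\big(K+O(C_1\nu w^2)+O(\kappa^{1/2})\big)+O(\|R\|).
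\end{equation}
The third equation of \eqref{eq:3.2} reads $2d_*w^2\delta=F(D)+E$, where
\[
E=\ul d^2(e^{-\ell}-1)-w^4\delta^2+\beta q\ul Y(z_*)-K_\infty\kappa(z-z_*)+2j_0(D)J+J^2 .
\]
Its left side vanishes at $z_*$. As $F'(\ul D)>0$, we may therefore set
\[
D^\sharp=F^{-1}(-E(z_*)),\qquad j^\sharp=j_0(D^\sharp)+J,\qquad \delta^\sharp=\frac{E-E(z_*)}{2d_*w^2}\in\mathcal A_0 .
\]
Since $E(z_*)=O(\kappa z_*)$, both $D^\sharp-\ul D$ and $j^\sharp-c_\infty$ are $O(\kappa z_*)$. The integrand in \eqref{eq:3.7} is $K_\infty+O(w^2)$. So the terms linear in $z-z_*$ cancel in $E-E(z_*)$, and the integral leaves $O(\kappa w^2)=O(\kappa^{1/2}w^4)$. Using $\kappa=O(w^4)$ for the other terms, we find
\[
E-E(z_*)=-\ul d^2\ell+(\ul d^2\ell)(z_*)+O(\varepsilon'w^4).
\]
Here $(\ul d^2\ell)(z_*)=O(\kappa\nu)$. By \eqref{eq:3.4},
\begin{equation}\label{eq:3.8}
\delta^\sharp=O(\nu),\qquad w^2\delta^\sharp=-\tfrac12\ul d\,\ell+O(\varepsilon'w^2)+O(\kappa^{1/2}).
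\end{equation}

\emph{Step 2. The reaction equation.} We have $\ul\lambda'=\Phi(\ul\lambda)$, where $\Phi(\Lambda)$ is the value of $\phi(\Theta)/U$ at $U=c_\infty-(\beta qe^{-\Lambda})^{1/2}$, $D=\ul D$. Let
\[
\Psi=\phi(\Theta)/U+R_3-\Phi(\ul\lambda)-\Phi'(\ul\lambda)\ell ,
\]
where now $U=j-d_*-w^2\delta^\sharp$. By \eqref{eq:3.8}, this $U$ equals $\ul u+\frac12\ul d\ell+O(\varepsilon'w^2)+O(\kappa^{1/2})$. Hence the terms linear in $\ell$ cancel in $\Psi$. Since $\Lambda$ enters only through $e^{-\Lambda}=O(w^4)$, we get $\Psi=O(\varepsilon'w^2)+O(\kappa^{1/2})$. We solve $(\ell^\sharp)'-\Phi'(\ul\lambda)\ell^\sharp=\Psi$ by
\[
\ell^\sharp=\Phi(\ul\lambda)\int_0^z\frac{\Psi}{\Phi(\ul\lambda)}=O(\varepsilon').
\]

\emph{Step 3. The fixed point.} Choose $C_1$ large, then $\nu_0$ small and $C_2$ large, and then $\varrho_0$ and $\kappa$ so small that $C_2\varepsilon\le\nu_0$. For $C_2\varepsilon\le\nu\le\nu_0$, the map is holomorphic and sends $\mathcal X_\nu$ into the set with all radii halved. Its fixed points solve \eqref{eq:3.2}. So there is a unique fixed point in $\mathcal X_{\nu_0}$, holomorphic in $R$, and it lies in $\mathcal X_{C_2\varepsilon}$. With \eqref{eq:3.7} and $F(D)=-E(z_*)$, this gives \eqref{eq:3.5}.

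On the ball $\|R\|<\varrho_0\kappa$, the oscillation of $(\delta,\ell)$ is $O(1)$, that of $(A,j)$ is $O(\kappa z_*)$, and that of $D$ is $O(\kappa)$. The Schwarz lemma and $\kappa z_*=O(w^2)$ give \eqref{eq:3.6}.
\end{proof}

By Rouch\'e's theorem, $d^\circ$ has exactly one zero in $\Omega$. It is simple and real, so the solution for $R=0$ is a quasi-one-dimensional detonation. At $z=0$ it is the state behind the normal shock of speed $D^\circ$. On $\Gamma$ we have $d^\circ\ne0$, and the differentiated system \eqref{eq:3.2} is a nonsingular analytic ordinary differential equation. Hence this solution continues holomorphically across $\Gamma$. From $2dd'=(j^2+\beta qe^{-\Lambda})'$, the derivatives of $U^\circ,A^\circ,P^\circ,S^\circ$ are bounded by $C|w|^2$. As $\kappa\to0$, the solution and its derivative converge to the background on bounded parts of $\Gamma$.

\section{Linearized Problem}

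\subsection{Formulation and resonant widths}
In this section $U,P,m,D$ and $r=A^{\iota/2}$ refer to the solution for $R=0$, and $(p,\omega,s,\lambda)$ denotes a perturbation. For $\psi=a,f,h$, viewed as functions of $(p,s,\lambda)$ at $\omega=0$, write $\dot\psi=\psi_pp+\psi_ss+\psi_\lambda\lambda$, with the coefficients evaluated at that solution. The coefficients are bounded. By \eqref{eq:2.10} and \eqref{eq:3.1}, $a_p=(\gamma+1)A^2d/(m\gamma\Theta)$. On $\Gamma$,
\begin{equation}\label{eq:4.1}
|a_p|\asymp|w|^2,\qquad |(a_p,a_s,U,P,r)'|\le C|w|^2,\qquad |(a_\lambda,a_\lambda',f_\lambda,h_p,h_s,h_\lambda)|\le C|w|^4 .
\end{equation}
The linearized problem is
\begin{equation}\label{eq:4.2}
\begin{cases}
W\dot a_z-r\dv\omega=wF_1,\\
W(mU\omega)_z+r(p_\eta-W\sigma P')=F_2,\qquad \sigma=\Sigma_\omega(0,D)\,\omega|_{z=0},\\
s_z-\dot h=w^2F_3,\qquad\lambda_z-\dot f=F_4,\\
p=p^\flat,\quad s=s^\flat,\quad\lambda=0\ \text{ on }z=0,\qquad \omega=0\ \text{ on }\eta=0,1 .
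\end{cases}
\end{equation}
We use the norm
\begin{equation}\label{eq:4.3}
N=\|p\|_1+\|\omega/w\|_1+\iota\|\omega/(w\eta)\|_0+\sup\big(|s|+|s_z/w^2|+|\lambda_z|\big).
\end{equation}
Let $\mathcal V$ be the Banach space of $(p,\omega,s,\lambda)$ with this norm, in which $p\in\mathcal A^1$, $s,s_z,\lambda,\lambda_z\in\mathcal C$, $\av p=\av s=\av\lambda=0$ and $\lambda|_{z=0}=0$, and $\omega$ is a limit of polynomials whose coefficients vanish at $\eta=0,1$.

Let $|\cdot|_*$ be the $L^2$ norm or the supremum norm in $\eta$, and let $[0,z]$ be the shorter arc of $\Gamma$ from $0$ to $z$. If $F_3=F_4=s^\flat=0$, then
\begin{equation}\label{eq:4.4}
\big(|s|_*+|s_z/w^2|_*+|\lambda_z|_*\big)(z)\le C\sup_{[0,z]}|p|_* .
\end{equation}
This follows from \eqref{eq:4.1} and Gronwall's inequality for $|s|_*+|\lambda|_*/(1+|z|)$, because $(1+|z|)|w|^4$ is integrable. For nonzero data, add $C\sup|(F_3,F_4,s^\flat)|$ on the right. The same estimate holds along $[0,\infty)$ for the CJ coefficients.

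Let $k_n=n\pi$ if $\iota=0$, and let $k_n$ be the $n$th positive zero of the Bessel function $J_1$ if $\iota=1$. Let $(\mathsf c_n,\mathsf s_n)$ be $(\cos,\sin)(k_n\eta)$ or $(J_0,J_1)(k_n\eta)$, normalized in $L^2$. Then $\mathsf c_n'=-k_n\mathsf s_n$ and $\dv\mathsf s_n=k_n\mathsf c_n$. For $n\ge1$, the $\mathsf c_n$ form an orthonormal basis of the functions of mean zero, and the $\mathsf s_n$ one of all functions. Expanding $p,s,\lambda$ in the $\mathsf c_n$ and $\omega$ in the $\mathsf s_n$ decouples \eqref{eq:4.2}. With the CJ coefficients, zero data and $k=k_n/W$, a mode solves
\begin{equation}\label{eq:4.5}
\dot a'=k\omega,\qquad m\ul u\,\omega=\sigma(\ul p-p_0)+k\int_0^zp,\qquad s'=\dot h,\qquad\lambda'=\dot f,\qquad (p,s,\lambda)(0)=0 .
\end{equation}
This is an initial value problem, whose solution is determined by $\sigma$. Call $k>0$ \emph{resonant} if, for $\sigma\neq0$, $(p,\omega/w)$ is bounded on $[0,\infty)$. Define
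\[
\mathcal R=\{k_n/k:\ n\ge1,\ k\text{ resonant}\}.
\]

\begin{theorem}\label{thm:4.1}
Let $\mathcal W\cap\mathcal R=\emptyset$ and let $\kappa$ be small. Let $F_1,F_2\in\mathcal B$, $F_3,F_4\in\mathcal C$, $p^\flat\in\mathcal A^1$ and $s^\flat\in C[0,1]$, all of mean zero except possibly $F_2$. Then \eqref{eq:4.2} has a unique solution in $\mathcal V$, and
\begin{equation}\label{eq:4.6}
N\le C\big(\|F_1\|_0+\|F_2\|_0+\|p^\flat\|_1+\sup|(F_3,F_4,s^\flat)|\big).
\end{equation}
\end{theorem}

We first establish the properties of $\mathcal R$ stated in Theorem \ref{thm:1.1}.

\begin{lemma}\label{lem:4.1}
The set $\mathcal R$ has finitely many points in each bounded interval. It is empty if \eqref{eq:1.8} holds.
\end{lemma}
\begin{proof}
On $[0,\infty)$ use the variable $t=\int_0^z(m\ul u a_p)^{-1/2}$ and the unknown $V=(Z,\varpi)$, where $Z=(a_p/m\ul u)^{1/2}p/w$ and $\varpi=\omega/w$. By \eqref{eq:4.1} and \eqref{eq:4.4}, system \eqref{eq:4.5} becomes
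\[
(Z_t-k\varpi,\ \varpi_t-kZ)=\mathcal KV,\qquad Z(0)=0,
\]
where $\mathcal K$ is linear, independent of $k$, and $|\mathcal KV|\le Cw\sup|V|$. Integrate $Z+\varpi$ from $\infty$ and $Z-\varpi$ from $0$. Bounded solutions then satisfy $V=\mathcal G_k\mathcal KV$. The operator $\mathcal G_k$ acts on bounded continuous functions, is holomorphic in $\Re k>0$, and has norm at most $C/\Re k$. Since $w\to0$, $\mathcal G_k\mathcal K$ is compact by the Arzel\`a--Ascoli theorem. So large $k$ are not resonant, and by the analytic Fredholm theorem the resonant $k$ do not accumulate in $(0,\infty)$. This proves the first assertion.

Now assume \eqref{eq:1.8} and normalize $k\sigma=1$, so that
\begin{equation}\label{eq:4.7}
m\ul u\,\dot a'=\ul p-p_0+k^2\int_0^zp .
\end{equation}
Let $\dot u$ and $\dot I=m\dot u+p+\ul p\dot a$ be the linearized velocity and impulse, and put $\dot\jmath=\gamma\dot I/((\gamma+1)m)$. Linearizing \eqref{eq:2.6} and \eqref{eq:3.1} gives
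\[
\dot I'=\ul p\,\dot a',\qquad \Xi:=-\frac{\dot u}{\ul d}=\frac{\ul u}{\ul d^2}\,\dot\jmath-\frac\lambda2 .
\]
View $f$ as a function of $(u,\lambda)$, with partial derivatives $f_1$ and $f_2$. Then $\lambda'=f_1\dot u+f_2\lambda$. By \eqref{eq:1.8},
\[
f_2=\ul\lambda'\,\frac{(\gamma-1)q\ul Y\phi'(\ul T)}{\gamma\phi(\ul T)}\le\ul\lambda'\le\big(\log(\ul u/\ul d^2)\big)' .
\]
Eliminating $\lambda$, we get
\[
\Xi'-\big(\tfrac12f_1\ul d+f_2\big)\Xi=\frac{\ul u}{\ul d^2}\Big[\dot\jmath'+\Big(\big(\log(\ul u/\ul d^2)\big)'-f_2\Big)\dot\jmath\Big],\qquad\Xi(0)=0 .
\]
We have $\dot a'(0)>0$. On the maximal interval $[0,z_1)$ where $\dot a'>0$, both $\dot\jmath'$ and $\dot\jmath$ are nonnegative, so $\Xi\ge0$. Since $\ul p$ decreases,
\[
p(z)=\int_0^z\big(\ul p(z')-\ul p(z)\big)\dot a'(z')\,dz'+m\ul d\,\Xi\ge0
\]
there. By \eqref{eq:4.7}, $m\ul u\dot a'\ge p_\infty-p_0>0$ on $[0,z_1)$. Hence $z_1=\infty$, and $\omega/w=\dot a'/(kw)$ is unbounded.
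\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{prop:4.1}
In the setting of Theorem \ref{thm:4.1}, let $F_3=F_4=p^\flat=s^\flat=0$. Then every solution of \eqref{eq:4.2} in $\mathcal V$ satisfies $N\le C\|\mathbf F\|_0$, where $\mathbf F=(F_1,F_2)$.
\end{proposition}
\begin{proof}
\emph{Step 1. The system on $\Gamma$.} Put $\varpi=\omega/w$, $a_1=a_p/(w^2r)$, $a_2=mU/r$, and $\vartheta=z_\tau/(Ww)$, so that $|\vartheta|=1$ and $\partial_\tau=\vartheta\mathcal D$. The principal parts of the first two equations are $a_1\mathcal Dp-\dv\varpi$ and $a_2\mathcal D\varpi+p_\eta$. By Lemma \ref{lem:A.2}, there is a bounded function $\chi(\tau)$, uniformly Lipschitz, with
\begin{equation}\label{eq:4.8}
\chi^2=\frac{\vartheta^2}{a_1a_2},\qquad \Re\chi\ge\chi_0>0 .
\end{equation}
Put $Z=(\chi a_1/\vartheta)p$. The factor has square $a_1/a_2$, so its $\tau$-derivative is at most $CW|w|$. Let $V=(Z,\varpi)$ and $M(z)=\sup_{[0,z]}|V|_*$. By \eqref{eq:4.1} and \eqref{eq:4.4},
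\begin{equation}\label{eq:4.9}
(Z_\tau-\chi\dv\varpi,\ \varpi_\tau+\chi Z_\eta)=G,\qquad |G|_*\le C|\mathbf F|_*+CW|w|M .
\end{equation}
Moreover, $Z=0$ at $\tau=0,\tau_1$, and $\varpi=0$ at $\eta=0,1$.

\emph{Step 2. High modes.} For the $n$th mode, $(Z_n\pm\varpi_n)_\tau=\pm k_n\chi(Z_n\pm\varpi_n)$ up to the forcing. Integrate the difference forwards from $0$ and the sum backwards from $\tau_1$. The two end conditions determine the constants, because $\tau_1\ge2$. We obtain
\begin{equation}\label{eq:4.10}
|V_n(\tau)|\le C\int_0^{\tau_1}e^{-\chi_0k_n|\tau-\tau'|}\,|G_n(\tau')|\,d\tau' .
\end{equation}
The part $V^{\rm hi}$ of $V$ with $n\ge n_0$ solves the same system. By Minkowski's inequality,
\[
\sup_\tau|V^{\rm hi}|_{L^2}\le C\|\mathbf F\|_0+\frac{CW}{k_{n_0}}\sup_\tau|V^{\rm hi}|_{L^2}.
\]
The last term is absorbed for a fixed large $n_0$. If $W$ is below some $W_0>0$, then $n_0=1$ will do.

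\emph{Step 3. Low modes.} Let $W\ge W_0$ and $n<n_0$. Since $|w|$ decays, \eqref{eq:4.9} and \eqref{eq:4.10} give a fixed $X_0$ such that
\begin{equation}\label{eq:4.11}
\sup_\Gamma|V_n|\le C\|\mathbf F\|_0+C\sup_{\Gamma\cap\{\Re z\le X_0\}}|V_n| .
\end{equation}
We claim that the last term can be dropped for small $\kappa$. If not, there is a sequence of solutions in this mode with
\[
\kappa\to0,\qquad W\to W_\infty\in\mathcal W,\qquad\|\mathbf F\|_0\to0,\qquad\sup_\Gamma|(p_n,\varpi_n)|=1,
\]
and with $\varpi_n(0)$ convergent. Bounded parts of $\Gamma$ are eventually independent of $\kappa$. On them, by continuous dependence for linear ordinary differential equations, the solutions converge uniformly to a holomorphic solution of \eqref{eq:4.5} with $k=k_n/W_\infty$. The limit is nonzero by \eqref{eq:4.11}. By the maximum principle $|(p_n,\varpi_n)|\le1$ in $\Omega$. By the two-constants theorem, the convergence therefore also holds on $(0,\infty)$, and the limit is bounded there. So $W_\infty\in\mathcal R$, a contradiction. Steps 2 and 3 give
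\begin{equation}\label{eq:4.12}
\sup_\tau|V|_{L^2}\le C\|\mathbf F\|_0 .
\end{equation}

\emph{Step 4. Derivatives.} For a first-order system $\mathcal L$ with Lipschitz coefficients and injective principal symbol, the Mikhlin multiplier theorem and freezing of coefficients give the standard interior estimate
\[
\|V\|_{W^{1,4}(O')}\le C\big(\|\mathcal LV\|_{L^4(O)}+\|V\|_{L^4(O)}\big),\qquad O'\Subset O .
\]
Regard $Z$ as a radial function and $\varpi$ as a radial vector field on the unit ball of $\mathbb R^{1+\iota}$. Adjoin $\operatorname{curl}\varpi=0$ to \eqref{eq:4.9} if $\iota=1$. The symbol is injective, since $\zeta_0^2+\chi^2|\zeta'|^2\ne0$ for real $(\zeta_0,\zeta')\ne0$, by \eqref{eq:4.8}. At $\tau=0,\tau_1$, reflect $Z$ oddly and $\varpi,\chi$ evenly. Near the wall, work in $(\tau,\eta)$, treat $\iota\varpi/\eta$ as a lower-order term, and reflect $Z$ evenly and $\varpi$ oddly. These reflections preserve $W^{1,4}$ and the principal part. So the interior estimate applies everywhere, including the corners, and gives
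\[
\|V\|_1+\iota\|\varpi/\eta\|_0\le C\big(\|\mathbf F\|_0+\sup|V|\big).
\]
In dimension $2+\iota\le3$ the embedding $W^{1,4}\subset C^0$ is compact. Hence $\sup|V|\le\epsilon\|V\|_1+C_\epsilon\sup_\tau|V|_{L^2}$ for each $\epsilon>0$. Now \eqref{eq:4.12} and \eqref{eq:4.4} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4.1}}
Subtract $(p^\flat,0,s,\lambda)$, where $(s,\lambda)$ solves the two transport equations with $p=p^\flat$ and the given data. By \eqref{eq:4.1} and \eqref{eq:4.4}, this changes $\mathbf F$ by terms bounded by the right side of \eqref{eq:4.6}. We may thus assume $F_3=F_4=p^\flat=s^\flat=0$. Proposition \ref{prop:4.1} gives uniqueness and the estimate.

The eigenfunction expansions of functions in $C_c^\infty(0,1)$ converge uniformly. By density it therefore suffices to solve for one mode with polynomial $F_1,F_2$. With $k=k_n/W$, integrate the first two equations:
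\[
\dot a-k\int_0^zr\omega=\frac1W\int_0^zwF_1,\qquad
mU\omega-\sigma\Big(P(0)-p_0+\int_0^zrP'\Big)-k\int_0^zrp=\frac1W\int_0^zF_2 .
\]
Treat $\sigma\in\mathbb C$ as an unknown; setting $z=0$ returns $p(0)=0$ and the formula for $\sigma$. Integration is compact on $\mathcal C_0$, and so is $p\mapsto(s,\lambda)$. Multiplication by $U$ is invertible. Multiplication by $a_p$ is Fredholm of index $-1$, as $a_p$ has one simple zero in $\Omega$ and none on $\Gamma$. So the left sides define a Fredholm operator $\mathcal C_0^2\times\mathbb C\to\mathcal C_0^2$ of index zero.

For polynomial data, any solution continues holomorphically across $\Gamma$, where the differential equations are nonsingular, and hence defines an element of $\mathcal V$. By Proposition \ref{prop:4.1} the operator is injective, and so it is bijective. \qed

\section{Solutions to Problem 1.1}

We restore the superscript $\circ$. For a constant $C_*\ge1$ to be chosen, let
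\begin{equation}\label{eq:5.1}
\mathcal X=\big\{(\tilde p,\tilde\omega,\tilde s,\tilde\lambda;R)\in\mathcal V\times\mathcal A_0^3:\ N<C_*\theta W,\ \ \|R\|<C_*^2\theta^2z_*\big\}.
\end{equation}
We take $\kappa$ small depending on $C_*$; the constants $C$ below do not depend on $C_*$. On $\mathcal X$ we have $\varrho\le C_*^2\theta Wz_*<\varrho_0$. So Proposition \ref{prop:3.1} gives a mean flow, and \eqref{eq:2.7} defines $(p,\omega,s,\lambda,\sigma)$. Put $Q=(\theta+N)^2$. Then
\[
\omega,\sigma=O(\theta+N),\qquad \tilde p,\ \tilde s,\ w\tilde\lambda=O(N),\qquad \tilde\lambda=O(Nz_*),\qquad m/(\rho u)=A+O(N+\theta^2).
\]
For $\iota=1$, the averaging operator in \eqref{eq:2.1} is bounded on $\mathcal A$, since $\|\psi(\cdot,t\,\cdot)\|_0\le t^{-1/2}\|\psi\|_0$. As $\sigma\omega$ is small, \eqref{eq:2.1} determines $r\in\mathcal A$ by a contraction, holomorphically in the unknowns. For both values of $\iota$,
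\begin{equation}\label{eq:5.2}
r=A^{\iota/2}+O(N+\theta^2),\qquad \eta r_\eta=\iota(a-r^2)/r=O(N+\theta^2).
\end{equation}

\emph{$\bullet$ Construction of the map.} Let $R^\sharp$ be the right side of \eqref{eq:2.9}. Let the new fluctuation solve \eqref{eq:4.2} with the data
\begin{align*}
F_1&=w^{-2}\mathcal D(\dot a-\Pi a)+w^{-1}\big(\Pi\dv(r\omega)-r^\circ\dv\tilde\omega\big),\\
F_2&=w^{-1}\mathcal D(m^\circ U^\circ\tilde\omega-mv)+(r^\circ-r)\tilde p_\eta+w^{-1}\big(\sigma r\,\mathcal Dp-\tilde\sigma r^\circ\mathcal DP^\circ\big),\\
F_3&=w^{-2}(\Pi h-\dot h),\qquad F_4=\Pi f-\dot f,\qquad p^\flat=\Pi\mathcal P(\omega,D),\qquad s^\flat=\Pi\mathcal S(\omega,D)|_{z=0}.
\end{align*}
Here the dotted quantities are formed with $(\tilde p,\tilde s,\tilde\lambda)$, and $\tilde\sigma=\Sigma_\omega(0,D^\circ)\tilde\omega|_{z=0}$. Each $F_i$ is the linear operator minus the nonlinear one. Thus the fixed points are exactly the solutions of \eqref{eq:2.8}--\eqref{eq:2.9} in $\mathcal X$. The data are admissible in Theorem \ref{thm:4.1}, and the map is holomorphic.

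\emph{$\bullet$ Estimates of the data.} Expand $\psi=a,I,f,h$ about the mean state. The variables $\omega,\sigma$ enter only at second order, and every $\lambda$-derivative carries a factor $O(w^4)$. So the remainder after the linear terms is $O(Q)$. The linear terms have mean zero, and \eqref{eq:3.6} compares their coefficients with those for $R=0$. Hence
\begin{equation}\label{eq:5.3}
\av\psi=\psi(\text{mean state})+O(Q),\qquad \Pi\psi=\dot\psi+O(\varrho Nw^2)+O(Q).
\end{equation}
Since $w^{-2}=O(\kappa^{-1/2})$, the first term of $F_1$, and also $F_3$ and $F_4$, are bounded by $C(\varrho N+\kappa^{-1/2}Q)$. As $\mathcal P$ and $\mathcal S$ are even, $\|p^\flat\|_1+\sup|s^\flat|\le CQ$.

For the second term of $F_1$, write
\[
\dv(r\omega)-r^\circ\dv\tilde\omega=(r-r^\circ)\dv\tilde\omega+\theta r\big((1+\iota)H(p)+\eta H_p\tilde p_\eta\big)+\eta r_\eta\,\frac\omega\eta .
\]
Note that $\dv\tilde\omega$ has mean zero. The first term on the right, divided by $w$, has $\|\cdot\|_0$ norm at most $C(\varrho N+Q)$. The second is a function of $z$ alone, which $\Pi$ removes, plus a term of norm at most $C\theta(N+\theta^2)\le CQ$. The third has norm at most $CQ$ by \eqref{eq:5.2}. So $F_1$ obeys the same bound as $F_3$.

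For $F_2$ we use \eqref{eq:5.2}, $A-A^\circ=O(\varrho w^2)$, and
\begin{gather*}
mv=m^\circ U^\circ\tilde\omega+\eta\theta\,m^\circ U^\circ H(P^\circ,D^\circ,\theta)+O\big((\theta+N)\varrho w^2\big)+O(Q),\\
p=P^\circ+O(\varrho w^2)+O(N),\qquad\sigma-\tilde\sigma=O\big(\theta+\varrho(\theta+N)+Q\big).
\end{gather*}
Two terms of $F_2$ are of first order in $\theta$: one from the second term of $mv$, and one from $\sigma-\tilde\sigma$. In both, $w^{-1}\mathcal D=W\partial_z$ acts only on the solution for $R=0$. They are therefore bounded by $C\theta W$. All the other terms are bounded by $C(\varrho(\theta+N)+\kappa^{-1/4}Q)$.

Theorem \ref{thm:4.1} now gives, for the norm of the new fluctuation,
\begin{equation}\label{eq:5.4}
\begin{aligned}
N^\sharp&\le C\big(\theta W+\varrho(\theta+N)+\kappa^{-1/2}(\theta^2+N^2)\big)\\
&\le C\theta W\big(1+C_*^2(\theta+N)z_*+C_*^2\kappa^{1/2}W^2\big),
\end{aligned}
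\end{equation}
where we used $\theta\le\kappa W$. From \eqref{eq:2.9}, \eqref{eq:5.2} and \eqref{eq:5.3},
\begin{equation}\label{eq:5.5}
\|R^\sharp\|\le C\big(Q+\kappa(N+\theta^2)z_*\big)\le C\theta^2z_*\big(C_*+C_*^2W^2/z_*\big).
\end{equation}

\emph{$\bullet$ The fixed point.} Choose $C_*$ large and then $\kappa_0$ small, so that $z_*$ is large. By \eqref{eq:5.4} and \eqref{eq:5.5}, the map sends $\mathcal X$ into the set with both radii halved. By the Earle--Hamilton theorem it has a unique fixed point in $\mathcal X$, which is real for real $z$.

\begin{proof}[Proof of Theorems \ref{thm:1.1} and \ref{thm:1.2}]
The assertions on $\mathcal R$ are Lemma \ref{lem:4.1}. At the fixed point,
\begin{equation}\label{eq:5.6}
N\le C\theta W,\qquad\|R\|\le C\theta^2z_*,\qquad\varrho\le C\theta Wz_*,\qquad\varepsilon\le C\kappa^{1/2}z_* .
\end{equation}
So $|\sigma|\le C\theta$ and $|\xi|\le C\theta W<b/2$. Lemmas \ref{lem:2.2} and \ref{lem:2.1}, with $X'=X+b/2$, give (i)--(iii) of Problem 1.1. Since $\xi'(W)=\Sigma(\theta H(p),D)$, property (2) follows.

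By \eqref{eq:3.1}, \eqref{eq:3.5} and \eqref{eq:5.6},
\[
c^2-u^2-v^2=(\gamma+1)Ud+O(N+\theta^2)=(\gamma+1)Ud_*+O(\kappa^{1/2}z_*w^2),
\]
and the same holds for $c^2-u^2$. By Rouch\'e's theorem, for each $\eta$ either function has exactly one zero in $\Omega$. The zero is simple, hence real and continuous in $\eta$. By Lemma \ref{lem:A.1} it lies within $C\kappa^{1/2}z_*$ of $z_*$. Both functions are positive at $z=0$, so they are negative beyond their zeros. This proves (iv) and (3).

Next, $\beta q\ul Y(z_*)=K_\infty\kappa/\mu+O(\kappa^{3/2})$ and $F'(\ul D)=2(\ul D^4-c_0^4)/((\gamma+1)^2\ul D^3)$. Inserting \eqref{eq:2.11} in the last formula of \eqref{eq:3.5}, we obtain \eqref{eq:1.7} with
\begin{equation}\label{eq:5.7}
\alpha_1=\frac{K_\infty}{\mu F'(\ul D)},\qquad
\alpha_2=\alpha_1\Big(1+\log\frac{\beta q\mu Y_\infty}{K_\infty}\Big)+\frac1{F'(\ul D)}\int_0^\infty(K-K_\infty)\,dz .
\end{equation}
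Finally, \eqref{eq:1.10} follows from \eqref{eq:3.6} and \eqref{eq:5.6}.
\end{proof}

\section{Proof of Theorem \ref{thm:1.3}}

Now let $z_*$ be the sonic point of the given regular detonation. After a change of the unit of length, $z_*>1$. Define $\Omega$ and the spaces as in Section 2.3, but with $w\equiv1$ and with the half-circle centred at $z_*$. Take $b$ so small that the detonation is holomorphic near $\overline\Omega$, that $z_*$ is the only zero of $\gamma\Theta-U^2$ there, and that Lemma \ref{lem:A.2} applies. Constants may depend on the detonation, but not on $W$.

\emph{Step 1. The mean flow.} Let $\mathfrak F(U,A,\Lambda,D,\kappa)$ be the left sides minus the right sides of the three equations \eqref{eq:1.9}. Its derivative at the detonation maps $\mathcal C_0^3\times\mathbb C^2$ to $\mathcal C_0^3$. Modulo compact operators, it is
\[
(\dot U,\dot A,\dot\Lambda,\dot D,\dot\kappa)\longmapsto\Big(\dot A,\ \ \frac{m(U^2-\gamma\Theta)}{\gamma U^2}\,\dot U+\frac{m(\gamma-1)qe^{-\Lambda}}{\gamma U}\,\dot\Lambda,\ \ \dot\Lambda\Big).
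\]
So it is Fredholm of index $-1+2=1$. By regularity its kernel has dimension one, and hence it is onto. An element of the kernel with $\dot D=\dot\kappa=0$ has zero initial values, and vanishes. Therefore the derivative of $(\mathfrak F,t)$ is invertible, where $t$ is a suitably chosen one of the increments of $D$ and $\kappa$.

The inverse is also bounded on $\mathcal A_0$, uniformly for small $W$. Indeed, primitives of elements of $\mathcal C_0$ lie in $\mathcal A_0$. So the first and third equations bound $\dot A$ and $\dot\Lambda$ in $\mathcal A_0$, and the second then bounds $\dot U$, by fact (a) of Section 2.3.

The inverse function theorem now solves $(\mathbf M)_R$ for $(U,A,\Lambda,D,\kappa)$, holomorphically in $(t,R)$, on a complex ball independent of $W$. For $R=0$ this is the curve of the theorem. As in Section 3, these solutions continue across $\Gamma$ and have bounded derivatives. For each $t$, the solution with forcing $R$ differs from the one without by $O(\|R\|)$. This replaces \eqref{eq:3.6}, with $\varrho=\|R\|$.

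\emph{Step 2. The linearized problem.} Linearize at the solution with parameters $(t,0)$. For small complex $t$, \eqref{eq:4.1} and \eqref{eq:4.4} hold with $w=1$, and \eqref{eq:4.8} holds by Lemma \ref{lem:A.2}. For small $W$ we can take $n_0=1$ in Proposition \ref{prop:4.1}. Step 3 of its proof, the only step that involves the CJ wave, is then void. Hence the conclusion of Theorem \ref{thm:4.1} holds, and the solution operator is holomorphic in $t$.

\emph{Step 3. The fixed point.} Define the map of Section 5 on the set $N<C_*W^2$, $\|R\|<C_*^2W^2$. The only new feature is that $\theta=W\kappa(t,R)/(1+\iota)$ depends on $R$. It differs from its value for $R=0$ by $O(W\varrho)$, which is covered by the term $\varrho(\theta+N)$ in \eqref{eq:5.4}. Since $\kappa^{\pm1}$ and $z_*$ are now bounded and $|\theta|\le CW$, the first inequalities of \eqref{eq:5.4} and \eqref{eq:5.5} become
\[
N^\sharp\le C\big(W^2+\|R\|(W+N)+N^2\big),\qquad\|R^\sharp\|\le C(W^2+N).
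\]
For large $C_*$ and small $W$, both radii are halved. We obtain a fixed point that is holomorphic in $t$ on a disc independent of $W$. It satisfies $(D,\kappa)-(D^\circ,\kappa^\circ)=O(W^2)$, and Cauchy's estimates give \eqref{eq:1.11}.

For real $t$, Lemmas \ref{lem:2.1} and \ref{lem:2.2} give (i)--(iii) of Problem 1.1, with $X=z_*+b/2$. Both $c^2-u^2-v^2$ and $c^2-u^2$ equal $\gamma\Theta^\circ-(U^\circ)^2+O(W^2)$, so Rouch\'e's theorem gives (iv). Finally, suppose $\kappa^\circ$ has a nondegenerate maximum at $0$. Then $t$ must be the increment of $D$, so different values of $t$ give different speeds. The last assertion follows from \eqref{eq:1.11}. \qed

\appendix
\section{Properties of the Approximate Profile and the Contour}

Here $O(\cdot)$ and $o(\cdot)$ are pointwise and uniform, and $\zeta=z-z_*$. Let
\[
n(\zeta)=-\zeta\Big(\frac{e^{-\mu\zeta}-1+\mu\zeta}{\zeta^2}\Big)^{1/2}.
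\]
This function is real analytic on $\mathbb R$, and $n'<0$ there.

\begin{lemma}\label{lem:A.1}
Let $b$ be small, depending on $L$, and then let $\kappa$ be small. On the rectangle $-2b\le\Re z\le X+2b$, $|\Im z|\le2b$, the function \eqref{eq:3.3} has a holomorphic square root
\begin{equation}\label{eq:A.1}
d_*=\ul d\;e^{\mu\zeta/2}n(\zeta)\,\big(1+O(\kappa^{1/2})\big).
\end{equation}
Moreover, $|d_*|\asymp|w|^2\min(1,|\zeta|)$ there, and \eqref{eq:3.4} holds.
\end{lemma}
\begin{proof}
By \eqref{eq:2.11} and $\ul Y=Y_\infty w^4(1+O(w^2))$,
\[
\frac{d_*^2}{\ul d^2}=1-\frac{\ul Y(z_*)+\zeta\,\ul Y'(z_*)}{\ul Y(z)}=1-e^{\mu\zeta}(1-\mu\zeta)+O(\kappa^{1/2})=e^{\mu\zeta}n^2+O(\kappa^{1/2}).
\]
Here we used $(1+|\zeta|)|e^{\mu\zeta}w^2|\le C\kappa^{1/2}$. The function $e^{\mu\zeta}n^2$ is positive on $\mathbb R\setminus\{0\}$ and tends to $1$ as $\Re\zeta\to-\infty$. So for small $b$ its only zero in the rectangle is the double zero at $\zeta=0$. As $d_*^2$ also vanishes there to second order, the maximum principle shows that $d_*^2/(\ul d^2e^{\mu\zeta}n^2)=1+O(\kappa^{1/2})$. This proves \eqref{eq:A.1} and the bounds on $|d_*|$. Also $e^{\mu\zeta/2}n-1=O(e^{\mu\zeta/2})$ and $\ul de^{\mu\zeta/2}=O(\kappa^{1/2})$, so $d_*-\ul d=O(\kappa^{1/2})$. Cauchy's estimates give the bounds on derivatives required in \eqref{eq:3.4}.
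\end{proof}

\begin{lemma}\label{lem:A.2}
For small $b$, the values of $\vartheta^2/(a_1a_2)$ on $\Gamma$ lie in a fixed compact subset of $\mathbb C\setminus(-\infty,0]$. This holds for all small $\kappa$ in the setting of Section 4, and for all small $t$ in that of Section 6. The principal square root $\chi$ satisfies \eqref{eq:4.8} and is uniformly Lipschitz in $\tau$.
\end{lemma}
\begin{proof}
The bounds on the modulus and the Lipschitz bound follow from \eqref{eq:4.1}, because $\Gamma$ is $C^{1,1}$ between its two ends. The argument of $\vartheta^2/(a_1a_2)$ is that of $z_\tau^2/\mathcal G$, where
\[
\mathcal G=mUa_p/r^2=(\gamma+1)A^{2-\iota}Ud/(\gamma\Theta).
\]

In the setting of Section 4, \eqref{eq:3.5} and \eqref{eq:A.1} give, on $\Gamma$ and as $\kappa\to0$,
\[
\mathcal G=\frac{(\gamma+1)\ul u\,\ul d}{\gamma\ul T}\,e^{\mu\zeta/2}n(\zeta)\,(1+o(1)).
\]
For $\Re\zeta\le-1$, the main factor is positive on the real axis and has a bounded logarithmic derivative. So the arguments of $\mathcal G$ and $z_\tau^2$ are both $O(b)+o(1)$ there.

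For $\Re\zeta\ge-1$, the contour is fixed in the variable $\zeta$, and $\kappa^{-1/2}\mathcal G$ converges uniformly to a positive multiple of $n$. It suffices to check that $z_\tau^2/n\notin(-\infty,0]$. Since $n'<0$, $\Im n$ and $\Im\zeta$ have opposite signs when $b$ is small. On the horizontal segments $z_\tau^2>0$ and $n\notin\mathbb R$. On the half-circle $\zeta=L+be^{i\varphi}$, $|\varphi|\le\pi/2$, we have
\[
\arg(z_\tau^2/n)=2\varphi-\arg(-n).
\]
Here $\arg(-n)$ is $O(b)$ and has the sign of $\varphi$. So the argument lies in $(-\pi,\pi)$.

In the setting of Section 6 with $t=0$, $\mathcal G=(z_*-z)\mathcal G_1$ with $\arg\mathcal G_1=O(b)$. For $\Re z\le z_*$ we have $|\arg(z_*-z)|\le\pi/2$ and $\arg z_\tau^2=O(b)$. On the half-circle, $z_\tau^2/(z_*-z)$ is a positive multiple of $e^{i\varphi}$. Hence $|\arg(z_\tau^2/\mathcal G)|\le\pi/2+O(b)$, and the conclusion persists for small $t$.
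\end{proof}

\end{document}
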